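# A minimax Gumbel law for confidence bands over Hölder classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korostelev and Donoho found the leading term of the minimax supremum-norm error for a Hölder function observed in Gaussian noise. That term is the same at every confidence level, so it does not determine how much coverage a band of nearly optimal width can have. We solve this problem for smoothness $\beta\le1$, in any dimension, by showing that the best coverage achievable by any estimator follows a Gumbel law. Its location is set by the spectral radius of a graph on the Hölder ball. For Lipschitz functions on the line the resulting constant is $2/\pi$, which the usual kernel estimate fails to attain. In higher dimensions it is the optimal centre density of sphere packings. On the line, we also find the second term of the minimax risk for every $\beta>0$.

*Mathematics subject classification.* 62G15 (Primary); 62C20, 62G20, 60G70 (Secondary).

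## 1 Introduction

A fixed-width confidence band for an unknown function $f$ consists of an estimate $\hat f$ and a half-width $r$, such that
$$\mathbb P_f(\|\hat f-f\|_\infty\le r)\ge1-\gamma$$
for every $f$ in a given class. We would like to know the smallest possible half-width $r_n^*(\gamma)$ at sample size $n$. Equivalently, we ask for the minimax quantiles of supremum-norm loss.

For Hölder classes of smoothness $\beta$ on an interval, the first-order answer is due to Korostelev (1993) when $\beta\le1$, and to Donoho (1994a) in general. Both $r_n^*(\gamma)$ and the minimax risk are
$$(C_*+o(1))\left(\frac{\log n}{n}\right)^{\beta/(2\beta+1)},$$
and the constant $C_*$ is attained by a kernel estimate. This theorem has been extended to density estimation (Korostelev and Nussbaum, 1999), anisotropic classes (Bertin, 2004) and random designs (Gaïffas, 2005).

The constant $C_*$ does not depend on $\gamma$. For particular estimators, the theorems of Smirnov (1950) and Bickel and Rosenblatt (1973) explain why: the stochastic error has Gumbel fluctuations, of relative size only $1/\log n$. Those theorems do not treat the interaction of bias with noise, nor do they say what another estimator could achieve.

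Minimax bounds which reflect the level are available for a single linear functional (Donoho, 1994b). For bands, the known lower bounds give rates (Hall and Titterington, 1988; Genovese and Wasserman, 2008) or leading constants (Dümbgen, 2003). The general methods of Ma, Verchand and Samworth (2024) give minimax quantiles up to constant factors. To our knowledge, both the dependence of $r_n^*(\gamma)$ on $\gamma$ and the second term in the Korostelev–Donoho theorem have remained open, even for Lipschitz functions.

We determine the former for $\beta\le1$, in every dimension, and the latter also for all $\beta>1$ on the line. For example, for functions on the line with Lipschitz constant $L$,
$$r_n^*(\gamma)^3=\frac{3L}{2n}\Big(\ell_n-\frac53\log\ell_n+\log\frac2{\pi^3}-2\log\log\frac1{1-\gamma}+o(1)\Big),\tag{1.1}$$
where $\ell_n=\frac23\log(2nL^2/3)$.

Our proofs rest on the fact that the bias can be close to its maximum only near isolated points. Large errors localise at those points, as they do for Gaussian processes whose variance has isolated maxima (Piterbarg, 1996). What remains is a testing problem on a graph, which we solve using its leading eigenvector. Levit (1980) and Bickel (1981) used a Dirichlet eigenfunction in a similar way, to obtain second-order minimax results for a bounded normal mean.

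Section 2 contains the main theorems, and Section 3 identifies the constant which appears in them. All proofs are in Appendix A.

## 2 Results

Let $m:=\lceil\beta\rceil-1$, and let $\mathcal H$ be the class of $f:\mathbb R^d\to\mathbb R$ satisfying
$$|f^{(m)}(x)-f^{(m)}(y)|\le|x-y|^{\beta-m},$$
where $|\cdot|$ is the Euclidean norm. We consider the following range of parameters.

**Assumption 2.1.** Either $0<\beta\le1$ and $d\ge1$, or $\beta>1$ and $d=1$.

For fixed $L>0$, we observe
$$dY=f\,dx+n^{-1/2}\,dW,\qquad f\in L\mathcal H,$$
where $W$ is white noise on $\mathbb R^d$. The norm $\|\cdot\|_\infty$ is taken over $[0,1]^d$. Define the minimax coverage, half-width and risk by
$$\mathcal C_n(r):=\sup_{\hat f}\inf_{f\in L\mathcal H}\mathbb P_f(\|\hat f-f\|_\infty\le r),$$
$$r_n^*(\gamma):=\inf\{r:\mathcal C_n(r)\ge1-\gamma\},\qquad \mathcal R_n:=\inf_{\hat f}\sup_{f\in L\mathcal H}\mathbb E_f\|\hat f-f\|_\infty.$$

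Let $\phi$ minimise $\int g^2$ over $g\in\mathcal H$ with $g(0)=1$. When $\beta\le1$, we have $\phi(x)=(1-|x|^\beta)_+$. When $\beta>1$, the minimiser exists, and is unique, even and compactly supported (Leonov, 1997; see also Gaïffas, 2005, Appendix A). Set
$$\phi_t:=\phi(\cdot-t),\qquad V:=\int\phi^2,\qquad I:=\int\phi.$$

To a half-width $r$ we associate the quantities
$$T:=(L/r)^{1/\beta},\qquad u:=(nVr^2T^{-d})^{1/2}.$$
Replacing $f$ by $f(\cdot/T)/r$, our task becomes to estimate $f$ to within $1$ on $[0,T]^d$, given
$$dY=f\,dx+\sqrt V\,u^{-1}\,dW,\qquad f\in\mathcal H.\tag{2.1}$$
In these units, the kernel estimate of Korostelev and Donoho is $\tilde f(t):=I^{-1}\int\phi_t\,dY$.

Finally, set $\theta:=d/(2\beta+d)$, $\ell_n:=2\theta\log(nVL^2)$, and
$$r_n(x):=L\left(\frac{\ell_n-(1+2\theta)\log\ell_n-\log(2\pi)+2x}{nVL^2}\right)^{\beta/(2\beta+d)}.$$
We write $\bar\Phi$ for the standard normal tail probability.

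**Theorem 2.2.** *Let $0<\beta\le1$ and $d\ge1$. There is a constant $\kappa=\kappa_{\beta,d}\in(0,\infty)$, given in Theorem 3.1, such that whenever $T\to\infty$ and $u\to\infty$,*
$$-\log\mathcal C_n(r)\sim\kappa\,T^d\,\bar\Phi(u).\tag{2.2}$$
*In particular, for fixed $x\in\mathbb R$ and $\gamma\in(0,1)$,*
$$\mathcal C_n(r_n(x))\to\exp(-\kappa e^{-x}),\qquad r_n^*(\gamma)=r_n\Big(\log\kappa-\log\log\frac1{1-\gamma}+o(1)\Big).\tag{2.3}$$

No relation between $T$ and $u$ is required in (2.2). When $T^d\bar\Phi(u)\to0$, it therefore gives the minimax error probability up to a factor $1+o(1)$. Korostelev (1996) studied such probabilities on the logarithmic scale.

A band is often formed by adding the maximal bias of $\tilde f$ to a quantile of its stochastic error. For $\beta=d=1$, the Bickel–Rosenblatt theorem then requires $Te^{-u^2/2}\asymp1$, which gives $\frac23$ in place of $\frac53$ in (1.1). That band is thus too wide already at second order.

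Our next result covers the whole Korostelev–Donoho range.

**Theorem 2.3.** *Under Assumption 2.1, with $C_*:=L^\theta(2\theta/V)^{\beta/(2\beta+d)}$,*
$$\mathcal R_n=C_*\left(\frac{\log n}n\right)^{\frac\beta{2\beta+d}}\left(1-\frac{\beta(2\beta+3d)}{2d(2\beta+d)}\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big)\right).$$
*The same expansion holds for $r_n^*(\gamma)$, for each fixed $\gamma\in(0,1)$.*

We do not identify the term of order $1/\log n$ for the risk, or for the half-width when $\beta>1$.

We have taken observations on $\mathbb R^d$ to avoid boundary effects. When $d=1$, we show at the end of Appendix A that (2.3) and Theorem 2.3 also hold with observations on $[0,1]$ alone. For $\frac12<\beta\le1$, the argument of Brown and Low (1996) then carries (2.3) over to Gaussian regression with equally spaced design.

## 3 The constant

Let $\beta\le1$. For a positive even integer $R$, set $Q:=[0,R]^d$ and $U:=[-1,R+1]^d$, and let $\mathcal H(U)$ be the class of functions on $U$ which satisfy the Hölder condition.

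We call $(t,s)\in Q\times\{\pm1\}$ a *cusp* of $f\in\mathcal H(U)$ if $f-s\phi_t$ is constant on the unit ball about $t$. To *flip* the cusp is to replace $f$ by $f-2s\phi_t$, which has the cusp $(t,-s)$.

The *flip graph* has vertex set $\mathcal H(U)$, and joins two vertices when they differ by a flip. Let $\rho(R)$ be the supremum of the largest adjacency eigenvalues of its finite subgraphs. Let $\delta_d$ be the optimal centre density of sphere packings, that is, the largest number of non-overlapping unit balls per unit volume of $\mathbb R^d$.

**Theorem 3.1.** *The constant in Theorem 2.2 is $\kappa_{\beta,d}=\lim_{R\to\infty}R^{-d}\rho(R)$. Moreover:*

1. *$\kappa_{1,1}=2/\pi$;*
2. *if $(\beta,d)\ne(1,1)$, then $2^{d(1-1/\beta)}\delta_d\le\kappa_{\beta,d}\le\delta_d$, so $\kappa_{1,d}=\delta_d$ for $d\ge2$; and*
3. *if $\beta=1$, the worst-case coverage of $\tilde f$ satisfies (2.2) with constant $1$ when $d=1$, and $\delta_d$ when $d\ge2$.*

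The number $2/\pi$ is, up to sign, the ground-state energy per site of the XX spin chain (Lieb, Schultz and Mattis, 1961). Table 1 lists the values which follow from the known optimal packings (Conway and Sloane, 1999; Hales, 2005; Viazovska, 2017; Cohn et al., 2017). We have no closed form for $\beta<1$.

| $d$ | 1 | 2 | 3 | 8 | 24 |
|---|---|---|---|---|---|
| minimax | $2/\pi$ | $1/\sqrt{12}$ | $1/\sqrt{32}$ | $1/16$ | $1$ |
| kernel estimate | $1$ | $1/\sqrt{12}$ | $1/\sqrt{32}$ | $1/16$ | $1$ |

*Table 1: Constants in (2.2) for Lipschitz functions.*

To approach the optimal constant, we divide $[0,T]^d$ into translates of $Q$. On each we use a translate of the estimate
$$\hat f_\psi(t):=\tilde f(t)+\frac V{Iu^2}S_t,\qquad S_t:=\log\frac{\psi(Y+\phi_t)}{\psi(Y-\phi_t)}.\tag{3.1}$$
Here $\psi$ is a positive function of finitely many linear functionals, constructed in Lemma A.4, which stands in for the leading eigenvector of the flip graph. The matching prior is the square of that eigenvector.

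## Appendix A. Proofs

We work in the model (2.1), and write $\mathcal C(T,u)$ for the minimax coverage. Constants $c,C>0$ may change from line to line, but never depend on $f$, $T$ or $u$. We use the inequalities of Dudley, Borell and Slepian in their standard forms (Adler and Taylor, 2007).

For $s=\pm1$, define
$$Z(t):=V^{-1/2}\int\phi_t\,dW,\qquad D_s(f,t):=I-V-s\Big(If(t)-\int\phi_tf\Big).$$
Then $Z$ is stationary with unit variance, and
$$s(f-\tilde f)(t)-1=\frac V{Iu}\Big(-sZ(t)-u-\frac uVD_s(f,t)\Big).\tag{A.1}$$

The term $D_s$ measures how far the bias falls short of its maximum. We first show that it cannot be small at two nearby points. Set $\nu:=1$ if $\beta\le1$, and $\nu:=2$ otherwise.

**Lemma A.1.** *We have $I>V$, and $D_s(f,t)\ge0$ for $f\in\mathcal H$. There is $\epsilon_0\in(0,1)$ such that*
$$D_s(f,t)+D_s(f,t')\ge c|t-t'|^\nu\qquad\text{whenever }|t-t'|\le\epsilon_0.$$
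*If $\beta\le1$, then $D_s(f,t)=0$ exactly when $f-s\phi_t$ is constant on the unit ball about $t$.*

*Proof.* By symmetry and translation, we may take $s=1$ and compare the points $0$ and $z$.

**(i) $\beta\le1$.** Since $\int\phi(x)|x|^\beta dx=I-V$,
$$D_1(f,t)=\int\phi_ta_t,\qquad a_t(x):=|x-t|^\beta-f(t)+f(x)\ge0.$$
This gives the first and last claims.

Put $y(x):=|x|^\beta-|x-z|^\beta$. Then $a_0+a_z\ge|a_0-a_z|=|y-b|$, for a constant $b$. The reflection $x\mapsto z-x$ preserves $\min(\phi,\phi_z)$ and changes the sign of $y$. Since $|y-b|+|y+b|\ge2|y|$,
$$D_1(f,0)+D_1(f,z)\ge\int\min(\phi,\phi_z)\,|y|.$$
If $0<|z|\le\frac18$, the integrand is at least $c|z|$ on the set where $\frac14\le|x|\le\frac12$ and $x\cdot z\ge\frac12|x||z|$. The volume of this set does not depend on $z$.

**(ii) Duality for $\beta>1$.** Put $\mu(g):=Ig(0)-\int\phi g$. We recall the proof of the optimal recovery identity (Donoho, 1994a),
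$$\sup_{g\in\mathcal H}\mu(g)=\mu(\phi)=I-V>0.\tag{A.2}$$
By dilation, any $h\in\mathcal H$ with $h(0)>0$ has $\int h^2\ge Vh(0)^{2+1/\beta}$. Apply this to $h=\phi+\eta(g-\phi)$, for compactly supported $g\in\mathcal H$, and differentiate at $\eta=0$. We obtain
$$I'g(0)-\int\phi g\le I'-V,\qquad I':=V\Big(1+\frac1{2\beta}\Big).$$

This extends to all $g\in\mathcal H$. Indeed, we may make $g^{(m)}$ constant on each side of an interval containing the support of $\phi$. Multiplying by a smooth cut-off at scale $M\to\infty$ then gives a compactly supported member of $(1+O(M^{m-\beta}))\mathcal H$.

Taking $g$ constant shows that $I'=I$, which proves (A.2). It follows that $D_s\ge0$, and that $\mu$ annihilates polynomials of degree at most $m$.

**(iii) Non-integer $\beta>1$.** Let $\alpha:=\beta-m\in(0,1)$. By Taylor's formula, $\mu(g)=\int wg^{(m)}$, where $w$ is bounded, compactly supported and has integral zero. Apply Kantorovich–Rubinstein duality for the metric $|x-y|^\alpha$. By (A.2), there is a measure $\Gamma$ with marginals $w_+dx$ and $w_-dy$, for which $\int|x-y|^\alpha d\Gamma=I-V$. With $F:=f^{(m)}$,
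$$D_1(f,0)+D_1(f,z)=\int\big[2|x-y|^\alpha-F(x)+F(y)-F(x+z)+F(y+z)\big]\,d\Gamma.$$
The integrand is non-negative. Pairing $x$ with $y+z$, and $x+z$ with $y$, shows it is also at least
$$2|x-y|^\alpha-|x-y-z|^\alpha-|x-y+z|^\alpha.$$
The measure $\Gamma$ charges some compact set on which $x\ne y$. By strict concavity, the last expression is at least $cz^2$ on that set, for small $z$.

**(iv) Integer $\beta\ge2$.** Now $\mu(g)=\int vg^{(\beta)}$, where $v$ is continuous and compactly supported, and $v^{(\beta)}=(-1)^{\beta+1}\phi$ on $(0,\infty)$. By (A.2), $\int|v|=I-V$, and $\phi^{(\beta)}=\operatorname{sign}v$ wherever $v\neq0$. Also,
$$D_1(f,0)+D_1(f,z)\ge\int\big(|v(x)|+|v(x-z)|-|v(x)+v(x-z)|\big)\,dx.$$
If $v$ has a simple zero $x_0>0$, the part of this integral between $x_0$ and $x_0+z$ is at least $cz^2$. It remains to find such a zero.

On $(0,\infty)$, $v$ is $C^{2\beta-1}$, and $v^{(2\beta)}=\pm1$ on each interval where $v\ne0$. Let $b$ be the first positive point at which $v,\dots,v^{(2\beta-1)}$ all vanish. It exists because $\phi(0)=1$ and $v$ has compact support. The zeros of $v$ in $(0,b)$ have finite order, so they are isolated.

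Suppose there were finitely many. On the last interval we would have $v=\pm(b-x)^{2\beta}/(2\beta)!$, which has no other zero, so this formula would hold on all of $(0,b)$. Then $\phi'(0+)\ne0$, which is impossible as $\phi$ is even and $C^1$. So there are infinitely many zeros.

We now argue as in the Budan–Fourier theorem. Let $N(x)\in[0,2\beta]$ count the sign changes in $(v(x),\dots,v^{(2\beta)}(x))$. It is defined and locally constant off a discrete subset of $(0,b)$. Just to the right of a point, each entry which vanishes at that point has the sign of the next entry which does not. Hence $N$ cannot increase across a point where $v\ne0$.

At a zero $x_0$ of order $k$, let $N_0$ count the sign changes among the non-zero entries of $(v(x_0),\dots,v^{(2\beta-1)}(x_0))$. Then $N(x_0+)\le N_0+1$. Just to the left of $x_0$ the first $k+1$ entries alternate, so $N(x_0-)\ge N_0+k$.

Thus $N$ never increases, and it drops at each multiple zero. There are at most $2\beta$ multiple zeros, so some zero is simple. ∎

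We next turn this growth into a bound on exceedances. With $\eta:=\min(1+\beta,2)$, we have
$$\mathbb E(Z(t)-Z(t'))^2\le C|t-t'|^\eta.$$
For $\beta>1$, this holds because $\phi$ is Lipschitz with compact support. For $\beta\le1$, it follows from $\sup|\phi_z-\phi|\le|z|^\beta$ and $\int|\phi_z-\phi|\le|z|\int|\nabla\phi|$.

On a set of small diameter $\Delta$ containing $t_0$, regress $Z(t)$ on $Z(t_0)$. The coefficient lies in $[0,1]$, so
$$-sZ(t)\le(-sZ(t_0))_++M,\tag{A.3}$$
where $M\ge0$, the supremum of the residual, is independent of $Z(t_0)$. By the inequalities of Dudley and Borell,
$$\mathbb Ee^{aM}\le\exp\big(Ca\Delta^{\eta/2}+Ca^2\Delta^\eta\big),\qquad a\ge0.\tag{A.4}$$

**Lemma A.2.** *Fix $K\ge0$, let $u$ be large, and let $y\ge-K$. For any cube $B_0$ of side $u^{-2/\nu}$,*
$$\mathbb P\Big(\sup_{B_0}(-sZ)>u+\frac yu\Big)\le Ce^{-y}\,\bar\Phi(u).\tag{A.5}$$
*Further, let $f\in\mathcal H$, let $B$ be compact with diameter at most $\epsilon_0$, and let $t_*$ minimise $D_s(f,\cdot)$ over $B$. For $\Lambda\ge0$, the probability that*
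$$-sZ(t)>u+\frac uVD_s(f,t)+\frac yu$$
*for some $t\in B$ with $|t-t_*|\ge\Lambda u^{-2/\nu}$ is at most $Ce^{-y-c\Lambda}\bar\Phi(u)$. The constants $C$ may depend on $K$.*

*Proof.* If $\xi$ is standard normal and independent of $M$, then $\mathbb P(\xi_++M>w)\le2\mathbb P(\xi+M>w)$. By log-concavity, $\bar\Phi(u+z)\le e^{-hz}\bar\Phi(u)$ for all real $z$, where $h\in[u,2u]$ is the normal hazard rate at $u$. By (A.3), the probability in (A.5) is therefore at most
$$2e^{-hy/u}\,\bar\Phi(u)\,\mathbb Ee^{2uM}.$$
As $\eta\ge\nu$, (A.4) bounds the expectation, and (A.5) follows.

For the second claim, Lemma A.1 gives $D_s(f,t)\ge c|t-t_*|^\nu$ on $B$. Tile space with cubes of side $u^{-2/\nu}$, centred at $t_*+u^{-2/\nu}j$ for $j\in\mathbb Z^d$. On the part of cube $j$ lying in $B$, we have $u^2D_s/V\ge(c|j|-C)_+$. Now sum (A.5) over $|j|\ge\Lambda-\sqrt d$. ∎

In the next four lemmas we assume $\beta\le1$. We begin with the structure of the flip graph.

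**Lemma A.3.**

1. *Distinct cusps of a function have centres at distance at least $1$, and at least $2$ unless $\beta=d=1$.*
2. *At most $C_R\,\rho(R)^k$ walks of length $k$ start from any vertex.*
3. *There is a finite connected subgraph $\mathcal F$ with largest eigenvalue $\rho(R)$. Its vertices agree on $\partial U$, and any two differ by at least $2$ somewhere in $Q$. If $\beta<1$, they differ by at most $2$ everywhere.*
4. *If $\beta=d=1$, then $\rho(R)=\sum_{j=1}^{R/2+1}2\cos\frac{\pi j}{R+3}$.*

*Proof.* Distinct cusps $(t,s)$ and $(t',s')$ clearly have $t\ne t'$.

Suppose first that $(\beta,d)\ne(1,1)$. If the open unit balls about $t$ and $t'$ meet, then $s|x-t|^\beta-s'|x-t'|^\beta$ is constant on an open set. Equating gradients shows that $x,t,t'$ are collinear and $|x-t|^{\beta-1}=|x-t'|^{\beta-1}$ there. The first is impossible if $d\ge2$, and the second if $\beta<1$. This proves part 1.

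A flip therefore preserves all other cusps, and since it is reversible, it creates no new centres. All functions in a connected component thus share the same centres $t_i$, and have the form $f_0+\sum_i\pm\phi_{t_i}$. So each component is a subgraph of a hypercube, of dimension bounded in terms of $R$. There are finitely many such graphs, which gives part 2. For part 3, take a component whose largest eigenvalue is maximal.

Now let $\beta=d=1$. At a cusp $(t,s)$, we have $f'=s$ on $(t-1,t)$ and $f'=-s$ on $(t,t+1)$, which gives part 1.

Put $q:=R+2$, and let $X_q$ be the graph on $\{0,1\}^q$ whose edges exchange two unequal neighbouring entries. We find its spectrum as in Lieb, Schultz and Mattis (1961). Identify the string having ones at $i_1<\dots<i_k$ with $e_{i_1}\wedge\dots\wedge e_{i_k}$. An exchange preserves the order of the ones. The adjacency matrix of $X_q$ therefore acts on $\bigwedge^k\mathbb R^q$ as the derivation induced by the adjacency matrix of a path on $q$ vertices.

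Its eigenvalues are thus sums of $k$ distinct numbers $2\cos(\pi j/(q+1))$, $1\le j\le q$. The largest, $\lambda_q$, occurs at $k=q/2$, and equals the sum in part 4.

A component of the flip graph is countable. We may therefore choose $x_0\in(-1,0)$ so that all its members are differentiable at $x_0+j$, for $0\le j<q$. Map each member $f$ to the string with entries $1\{f'(x_0+j)=1\}$.

A cusp centre lies in exactly one interval $(x_0+j,x_0+j+1)$. Flipping it exchanges the unequal entries $j$ and $j+1$, and changes no others. By part 1, distinct cusps give distinct $j$. Walks from $f$ thus map injectively to walks in $X_q$, and there are at most $2^{q/2}\lambda_q^k$ of length $k$. In particular, $\rho(R)\le\lambda_q$.

Conversely, let $\mathcal F$ consist of the functions on $[-1,R+1]$ which vanish at both ends, and have slope $+1$ or $-1$ between consecutive integers. They form a copy of the component $k=q/2$ of $X_q$. Any two differ by a non-zero even integer at some integer point of $Q$. Parts 2–4 follow. ∎

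An eigenvector of the flip graph is not continuous in $f$, so cannot be evaluated on noisy data. We now construct a continuous substitute.

Let $L^2_0$ be $L^2(U)$ modulo constants, and let $\mathcal X$ be the image of $\mathcal H(U)$ in it. By the Arzelà–Ascoli theorem, $\mathcal X$ is compact, and convergence in $\mathcal X$ is uniform convergence modulo constants.

Fix an orthonormal basis $e_1,e_2,\dots$ of the mean-zero functions on $U$, and let $\Pi_l$ project onto the first $l$ elements. Call $\psi:L^2_0\to(0,\infty)$ *regular* if it is bounded, bounded away from zero, and a Lipschitz function of $\Pi_ly$ for some $l$. For regular $\psi$, the quantity $S_t$ in (3.1) is defined through the statistics $\int_Ue_j\,dY$, and is bounded.

For $\chi:L_0^2\to[0,\infty)$, set
$$A\chi(f):=\sum_{\text{cusps }(t,s)\text{ of }f}\chi(f-2s\phi_t)\quad\text{for }f\in\mathcal X,$$
and $A\chi:=0$ off $\mathcal X$. Then $A^k1_{\mathcal X}(f)$ counts the walks of length $k$ from $f$.

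**Lemma A.4.** *For any $\lambda>\rho(R)$, there is a regular $\psi$ with $A\psi\le\lambda\psi$ on $\mathcal X$.*

*Proof.* A limit of cusps is a cusp, and distinct cusps remain separated, by Lemma A.3(1). Hence $A$ preserves bounded, non-negative, upper semicontinuous functions.

Let $\chi$ be such a function, vanishing off $\mathcal X$, and suppose $A\chi<g$ on $\mathcal X$, with $g$ continuous. We claim that some regular $\chi'>\chi$ also has $A\chi'<g$ on $\mathcal X$. Consider the regular functions
$$\chi_l(y):=l^{-1}+\sup_{f\in\mathcal X}\big(\chi(f)-l\,\|\Pi_l(y-f)\|_2\big)_+.$$
They exceed $\chi$, and decrease in $l$.

They also converge pointwise to $\chi$. Indeed, if $f_l\in\mathcal X$ and $l\|\Pi_l(y-f_l)\|_2$ stays bounded, compactness forces $f_l\to y$, and then $\limsup\chi(f_l)\le\chi(y)$. The compact sets $\{f\in\mathcal X:A\chi_l(f)\ge g(f)\}$ thus decrease to the empty set. One of them is empty, which proves the claim.

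By Lemma A.3(2), we can choose $k\ge1$ with $A^k1_{\mathcal X}<\lambda^k$. Set $g_k:=\lambda^k$. Applying the claim for $j=k-1,\dots,0$ gives regular functions $g_j>A^j1_{\mathcal X}$, with $Ag_j<g_{j+1}$ on $\mathcal X$. Then $\psi:=\sum_{j<k}\lambda^{-j}g_j$ is regular, and on $\mathcal X$,
$$A\psi\le\sum_{j<k}\lambda^{-j}g_{j+1}=\lambda(\psi-g_0+1)\le\lambda\psi.\qquad∎$$

The operator $A$ controls the error probability of the estimate (3.1) on a single block.

**Lemma A.5.** *For any regular $\psi$,*
$$\limsup_{u\to\infty}\ \sup_{f\in\mathcal H}\frac{\mathbb P_f(\sup_Q|\hat f_\psi-f|>1)}{\bar\Phi(u)}\le\sup_{\mathcal X}\frac{A\psi}\psi.$$

*Proof.* Take sequences $u=u_i\to\infty$ and $f_i\in\mathcal H$. The error is unchanged when a constant is added to $f_i$. Passing to a subsequence, we may therefore assume that $f_i\to f$ uniformly on $U$. Then $D_s(f_i,\cdot)\to D_s(f,\cdot)$ uniformly on $Q$.

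Let $K$ bound $|S_t|$. By (A.1), the error exceeds $1$ on $Q$ exactly when
$$-sZ(t)>u+\frac uVD_s(f_i,t)+\frac{sS_t}u\tag{A.6}$$
for some $t\in Q$ and $s=\pm1$.

Fix $s$. Cover $Q$ by finitely many compact subsets $B$ of diameter at most $\epsilon_0$, so that the centre of each cusp of $f$ with sign $s$ lies in exactly one of them. Each $B$ contains at most one such centre.

If $B$ contains none, then $D_s(f_i,\cdot)$ is eventually bounded below on $B$ by some $b>0$. By (A.5), the probability that (A.6) holds somewhere on $B$ is $O(u^{2d}e^{-bu^2/V}\bar\Phi(u))=o(\bar\Phi(u))$.

Suppose instead that $B$ contains the centre $t_0$. Let $t_i$ minimise $D_s(f_i,\cdot)$ over $B$, so that $t_i\to t_0$, and fix $\Lambda>0$. By Lemma A.2, the points with $|t-t_i|\ge\Lambda u^{-2}$ contribute at most $Ce^{-c\Lambda}\bar\Phi(u)$.

On the remaining set, apply (A.3) at $t_i$, and write
$$\xi:=-sZ(t_i)=u+x/u.$$
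Since $\eta=1+\beta>1$, (A.4) gives $\mathbb Ee^{2uM}\to1$, and so $uM\to0$ in probability. Let $\underline S$ be the infimum of $sS_t$ over this set.

If $\xi<0$, then (A.6) requires $uM>u^2-K$, which has probability $O(e^{-2u^2})=o(\bar\Phi(u))$. If $\xi\ge0$, it requires
$$x>\underline S-uM.\tag{A.7}$$

Condition on a fixed value of $x$. The law of $M$ is unchanged, and Gaussian regression gives
$$\Pi_lY=\Pi_l\big(f_i-s(\xi/u)\phi_{t_i}\big)+O_{\mathbb P}(u^{-1})\to\Pi_l(f-s\phi_{t_0}).$$
As $sS_t=\log\psi(Y+s\phi_t)-\log\psi(Y-s\phi_t)$, it follows that, in conditional probability,
$$\underline S\to S^*:=\log\frac{\psi(f)}{\psi(f-2s\phi_{t_0})}.$$

The conditional probability of (A.7) therefore tends to zero when $x<S^*$. For all $x$, it is at most $\mathbb P(uM>-x-K)\le\min(1,Ce^{2x})$. The density of $x$ is at most $(1+o(1))\bar\Phi(u)e^{-x}$, uniformly in $x$. By dominated convergence, (A.7) has probability at most
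$$\Big(\int_{S^*}^\infty e^{-x}dx+o(1)\Big)\bar\Phi(u)=\Big(\frac{\psi(f-2s\phi_{t_0})}{\psi(f)}+o(1)\Big)\bar\Phi(u).$$
Summing over $B$ and $s$, and letting $\Lambda\to\infty$, we obtain the bound $A\psi(f)/\psi(f)$. ∎

For the converse, we place independent copies of $\mathcal F$ in many blocks. Set $g:=R^{1-\beta/3}$ and $R':=R+2+2g$.

**Lemma A.6.** *For all large even $R$,*
$$\liminf_{T,u\to\infty}\frac{-\log\mathcal C(T,u)}{T^d\bar\Phi(u)}\ge\frac{\rho(R)}{(R')^d}.$$

*Proof.* **One block.** Let $\omega$ be the positive unit eigenvector of $\mathcal F$. Let $e(u)$ be the Bayes error probability for identifying $f\in\mathcal F$ from data on $U$, under the prior $\omega^2$.

Suppose $h=f-2s\phi_t$ is a neighbour of $f$. Under $\mathbb P_f$, the log-likelihood ratio of $h$ to $f$ is $-2suZ(t)-2u^2$. The Bayes rule therefore errs whenever
$$-sZ(t)>u+u^{-1}\log\big(\omega(f)/\omega(h)\big).$$
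This event has probability $(1+o(1))\bar\Phi(u)\,\omega(h)/\omega(f)$.

For two different neighbours, the normal variables involved have correlation less than $1$. Considering their sum shows that both events occur with probability $o(\bar\Phi(u))$. By Bonferroni's inequality,
$$e(u)\ge(1-o(1))\bar\Phi(u)\sum_f\sum_{h\sim f}\omega(f)\omega(h)=(1-o(1))\rho(R)\bar\Phi(u).\tag{A.8}$$

**Joining blocks.** Let $p$ be the even, $2R'$-periodic function which on $[0,R']$ equals $x-g-1$, truncated to $[-1,R+1]$. Applied to each coordinate, it defines a 1-Lipschitz map $p:\mathbb R^d\to U$.

Divide space into cells $R'(j+[0,1]^d)$, $j\in\mathbb Z^d$. The *core* of a cell is the set of its points at distance at least $g$ from its boundary. Then $p$ maps each core isometrically onto $U$, and all other points into $\partial U$. Given any $f_j\in\mathcal F$, set $F:=f_j\circ p$ on cell $j$. This is well defined and continuous, because the $f_j$ agree on $\partial U$.

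We claim that $F\in\mathcal H$. When $\beta=1$, this holds because $F$ is 1-Lipschitz on each cell. Let $\beta<1$. Unless $x$ and $y$ lie in different cores, $F$ agrees at both points with a single $f_j\circ p$, and the Hölder condition holds.

If they lie in different cores, put $z:=|p(x)-p(y)|\le\sqrt d(R+2)$. In some coordinate, $x$ and $y$ are separated by an interval of length $2g$ on which $p$ is constant. Hence $|x-y|^2\ge z^2+4g^2$, and
$$|x-y|^\beta-z^\beta\ge2\beta g^2(z^2+4g^2)^{\beta/2-1}\ge c_{\beta,d}R^{\beta/3}\ge2$$
for large $R$. By Lemma A.3(3), $|F(x)-F(y)|\le z^\beta+2$, so the claim follows.

**The prior.** Let $a:=1+u^{-3}$, and take $f=aF(a^{-1/\beta}\,\cdot)\in\mathcal H$. There are $J\sim(T/R')^d$ dilated cells inside $[0,T]^d$. Draw $f_j$ independently from $\omega^2$ for those cells, and fix $f_j$ for all others.

Distinct functions in this prior differ by at least $2a>2$ somewhere in $[0,T]^d$. An estimate with error at most $1$ therefore identifies every $f_j$. The cells give independent copies of the one-block problem, with $u$ replaced by $u':=a^{1+d/(2\beta)}u$. Thus
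$$\mathcal C(T,u)\le(1-e(u'))^J.$$
Since $\bar\Phi(u')\sim\bar\Phi(u)$, the result follows from (A.8). ∎

The upper and lower bounds can now be compared.

*Proof of Theorems 2.2 and 3.1.* Take $\lambda>\rho(R)$, and $\psi$ from Lemma A.4. Cover $[0,T]^d$ by $J=\lceil T/R\rceil^d$ translates of $Q$, and use (3.1) on each. By Lemma A.5, each block has error greater than $1$ with probability at most $(\lambda+o(1))\bar\Phi(u)$, uniformly in $f$. This event depends only on the noise in the corresponding translate of $U$, so is independent of the family of events for non-adjacent blocks.

We apply the local lemma (Erdős and Lovász, 1975) in the following form. Suppose each of $J$ events is independent of the family formed by all but $k$ of the others, and has probability at most $x(1-x)^k$. Then none occurs with probability at least $(1-x)^J$. Taking $k=3^d-1$ and $x=(\lambda+o(1))\bar\Phi(u)$, we get
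$$-\log\mathcal C(T,u)\le(\lambda+o(1))R^{-d}T^d\bar\Phi(u).\tag{A.9}$$

Let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $-\log\mathcal C(T,u)/(T^d\bar\Phi(u))$. By (A.9) and Lemma A.6, for large even $R$,
$$0<(R')^{-d}\rho(R)\le\underline\kappa\le\overline\kappa\le R^{-d}\rho(R)<\infty.$$
As $R'/R\to1$, this proves (2.2), with $\kappa=\lim R^{-d}\rho(R)$.

At $r=r_n(x)$, we have
$$u^2=\ell_n-(1+2\theta)\log\ell_n-\log(2\pi)+2x,\qquad T^d=e^{\ell_n/2}u^{-2\theta}.$$
Hence
$$T^d\bar\Phi(u)\to e^{-x}.\tag{A.10}$$
This gives the first part of (2.3). The second follows because $\mathcal C_n$ is monotone.

If $\beta=d=1$, Lemma A.3(4) gives
$$\kappa=\int_0^{1/2}2\cos(\pi x)\,dx=\frac2\pi.$$

In all other cases, $\rho(R)$ is at most the maximal degree. By Lemma A.3(1), this is at most the largest size of a 2-separated subset of $Q$, which is $(\delta_d+o(1))R^d$.

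Conversely, let the points $t_i\in Q$ be $2^{1/\beta}$-separated. Every function $\sum_i\pm\phi_{t_i}$ lies in $\mathcal H$, since for $i\ne j$,
$$2-|x-t_i|^\beta-|y-t_j|^\beta\le|t_i-t_j|^\beta-|x-t_i|^\beta-|y-t_j|^\beta\le|x-y|^\beta.$$
These functions form a hypercube, whose largest eigenvalue is the number of points. That number can be taken to be $(2^{d(1-1/\beta)}\delta_d+o(1))R^d$, which proves part 2 of Theorem 3.1.

For part 3, the kernel estimate corresponds to $\psi\equiv1$, for which $A\psi$ counts cusps. The argument for (A.9) gives the upper bounds $1$ when $d=1$, and $\delta_d$ when $d\ge2$. The latter is sharp by part 2.

When $d=1$, let $f$ be the distance to $2\mathbb Z$. It has a cusp at every integer $k$, with alternating signs $s_k$. By (A.1), coverage requires $-s_kZ(k)\le u$ for $0\le k\le T$. These variables have non-positive correlations. By Slepian's inequality, the coverage is at most $(1-\bar\Phi(u))^T$. ∎

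The second-order expansion needs only Lemmas A.1 and A.2, together with priors made of disjoint bumps, as in Korostelev (1993) and Donoho (1994a). For the risk, we use bumps of several heights.

*Proof of Theorem 2.3.* The relation (A.10) holds for all $\beta$. For fixed $x$, $r_n(x)$ has the expansion stated in the theorem. It is therefore enough to compare $\mathcal R_n$ and $r_n^*(\gamma)$ with $r_n(x)$.

**Upper bounds.** By (A.1), Lemma A.2 with $\Lambda=0$, and a union bound,
$$\mathbb P_f\Big(\sup_{[0,T]^d}|\tilde f-f|>1+\frac{Vy}{Iu^2}\Big)\le CT^d\bar\Phi(u)e^{-y},\qquad y\ge0.$$
Taking $y=0$ shows that $r_n^*(\gamma)\le r_n(x)$ eventually, for a large fixed $x$. Integrating over $y$, at $r=r_n(0)$, gives $\mathcal R_n\le r_n(0)(1+Cu^{-2})$, where $u^2\asymp\log n$.

**Lower bound for the half-width.** Take a cubic grid with large fixed spacing. At some of its points $t$, place bumps
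$$\pm a_t\,\phi\big(a_t^{-1/\beta}(\cdot-t)\big),\qquad 0<a_t\le2.$$
The bumps have uniformly bounded supports and $m$-th derivatives, so for large enough spacing their sum lies in $\mathcal H$. Choose the signs independently and uniformly. For each sign there is an independent sufficient statistic
$$X_t\sim N(\pm u_t,1),\qquad u_t:=a_t^{1+d/(2\beta)}u.$$

First take $a_t=1+u^{-3}$ at every grid point in $[0,T]^d$. Coverage then requires every sign to be identified, so
$$\mathcal C(T,u)\le\exp(-cT^d\bar\Phi(u)).$$
Hence $r_n^*(\gamma)\ge r_n(-x)$ eventually, for a large fixed $x$.

**Lower bound for the risk.** Take $r=r_n(0)$ and $K:=\lceil\log u\rceil$. For $1\le k\le K$, consider the slab
$$\{x\in[0,T]^d:2^{-k}T\le x_1<2^{1-k}T\}.$$
Since $2^{-K}T\to\infty$, it contains at least $c2^{-k}T^d$ grid points. Give their bumps the common height $a_k$ for which $u_t^2=u^2-4k$. Then $a_k\ge1-4k/u^2$.

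Call a bump *ambiguous* if both signs have posterior probability at least $\frac13$, that is, if $|X_t|\le(\log2)/(2u_t)$. Bumps are ambiguous independently. In slab $k$, each is ambiguous with probability at least
$$c\,u_t^{-1}e^{-u_t^2/2}\ge ce^{2k}\bar\Phi(u).$$
By (A.10), the expected number of ambiguous bumps there is at least $c(e^2/2)^k\ge ce^k$. Let $k^*$ be the first slab with at least two, and set $k^*=\infty$ if there is none. Then
$$\mathbb P(k^*>k)\le C\exp(-ce^k),\qquad k\le K.$$

Suppose $k^*=k\le K$, and consider the values of $f$ at the centres of two ambiguous bumps in that slab. There are four possibilities, at mutual supremum distance $2a_k$, and each has posterior probability at most $\frac49$. If an estimate is at distance $a_k-y$ from one of them, with $y>0$, it is at distance at least $a_k+y$ from the others. Its posterior expected loss is therefore at least $a_k$. Consequently,
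$$\frac{\mathcal R_n}{r_n(0)}\ge\mathbb E\Big[\Big(1-\frac{4k^*}{u^2}\Big)1\{k^*\le K\}\Big]\ge1-\frac4{u^2}\sum_{k=0}^{K-1}\mathbb P(k^*>k)-\mathbb P(k^*>K)\ge1-\frac C{u^2}.\qquad∎$$

Finally, suppose $d=1$, and that we observe the data only on $[0,1]$, or on $[0,T]$ after rescaling. Every Hölder function on an interval extends to the line with the same constant, so the lower bounds still apply.

Our estimates use only data within a bounded distance, so they need changing only within a bounded distance of the endpoints. There we use a smooth one-sided kernel which reproduces polynomials of degree $m$. We give it a fixed bandwidth, small enough that the bias is at most $\frac12$. By Borell's inequality, the error there exceeds $1+y$ with probability at most $Ce^{-cu^2(1+y)}$. This affects neither (2.3) nor Theorem 2.3.

## References

Adler R J and Taylor J E. *Random Fields and Geometry*. Springer, 2007.

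Bertin K. Asymptotically exact minimax estimation in sup-norm for anisotropic Hölder classes. *Bernoulli*, 10:873–888, 2004.

Bickel P J. Minimax estimation of the mean of a normal distribution when the parameter space is restricted. *Ann. Statist.*, 9:1301–1309, 1981.

Bickel P J and Rosenblatt M. On some global measures of the deviations of density function estimates. *Ann. Statist.*, 1:1071–1095, 1973.

Brown L D and Low M G. Asymptotic equivalence of nonparametric regression and white noise. *Ann. Statist.*, 24:2384–2398, 1996.

Cohn H, Kumar A, Miller S D, Radchenko D, and Viazovska M. The sphere packing problem in dimension 24. *Ann. of Math.*, 185:1017–1033, 2017.

Conway J H and Sloane N J A. *Sphere Packings, Lattices and Groups*. Springer, third edition, 1999.

Donoho D L. Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. *Probab. Theory Related Fields*, 99:145–170, 1994a.

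Donoho D L. Statistical estimation and optimal recovery. *Ann. Statist.*, 22:238–270, 1994b.

Dümbgen L. Optimal confidence bands for shape-restricted curves. *Bernoulli*, 9:423–449, 2003.

Erdős P and Lovász L. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, volume II, pages 609–627. North-Holland, 1975.

Gaïffas S. Sharp estimation in sup norm with random design. arXiv:math/0509634, 2005.

Genovese C and Wasserman L. Adaptive confidence bands. *Ann. Statist.*, 36:875–905, 2008.

Hales T C. A proof of the Kepler conjecture. *Ann. of Math.*, 162:1065–1185, 2005.

Hall P and Titterington D M. On confidence bands in nonparametric density estimation and regression. *J. Multivariate Anal.*, 27:228–254, 1988.

Korostelev A P. An asymptotically minimax regression estimator in the uniform norm up to exact constant. *Theory Probab. Appl.*, 38:737–743, 1993.

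Korostelev A. A minimaxity criterion in nonparametric regression based on large-deviations probabilities. *Ann. Statist.*, 24:1075–1083, 1996.

Korostelev A and Nussbaum M. The asymptotic minimax constant for sup-norm loss in nonparametric density estimation. *Bernoulli*, 5:1099–1118, 1999.

Leonov S L. On the solution of an optimal recovery problem and its applications in nonparametric regression. *Math. Methods Statist.*, 6:476–490, 1997.

Levit B Ya. On asymptotic minimax estimates of the second order. *Theory Probab. Appl.*, 25:552–568, 1980.

Lieb E, Schultz T, and Mattis D. Two soluble models of an antiferromagnetic chain. *Ann. Physics*, 16:407–466, 1961.

Ma T, Verchand K A, and Samworth R J. High-probability minimax lower bounds. arXiv:2406.13447, 2024.

Piterbarg V I. *Asymptotic Methods in the Theory of Gaussian Processes and Fields*. American Mathematical Society, 1996.

Smirnov N V. On the construction of confidence regions for the density of distribution of random variables. *Doklady Akad. Nauk SSSR*, 74:189–191, 1950.

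Viazovska M S. The sphere packing problem in dimension 8. *Ann. of Math.*, 185:991–1015, 2017.
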